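# Sharp bounds for extracting randomness from two infinite sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimand showed that two independent sequences of known positive randomness rate can be transformed into a sequence whose $t$-bit prefixes have complexity $t-o(t)$. We obtain the optimal bound $t-O(\log t)$, with a single truth-table reduction that is not told the rate. For sources of dimension $\tau$ and dependency $\alpha n$, where $\alpha<\tau$, we extract dimension $1-\alpha/(2\tau)$. When $\alpha\le\tau(1-\tau)$, no Turing reduction can guarantee more, even one chosen depending on the sources. We also answer Zimand's question about sources of sublinear complexity: the threshold is $\omega(\log n)$.

## 1. Introduction

For a binary sequence $x$, write $x_n$ for its prefix of length $n$. Plain and prefix complexity are denoted by $C$ and $K$. Logarithms are binary, and $r^+=\max(r,0)$. Constants in $O(\cdot)$ may depend on the sequences.

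Put $\dim x=\liminf C(x_n)/n$. Say that $x$ has *rate* $\tau$ if $C(x_n)\ge\tau n$ for almost all $n$. The *dependency* of $x$ and $y$ is
$$I(n)=C(x_n)+C(y_n)-C(x_ny_n).$$
The sequences are *independent* if $I(n)=O(\log n)$. By [CZ], this is equivalent to the definition in [Z07]. A truth-table (tt) reduction has *use* $u$ if its first $t$ output bits depend only on $x_{u(t)}$ and $y_{u(t)}$.

### Previous results

One source does not suffice for extraction. Miller [Mi] constructed a sequence of dimension $1/2$ that computes no sequence of higher dimension. Hudelson [Hu] extended this to general computable complexity bounds.

For two sources, the best results I know of are due to Zimand; see also the survey [Z11].

* **Independent sequences [Z07].** Given $\tau>0$, a tt-reduction maps every independent pair of rate $\tau$ to a sequence of dimension 1. That paper asks whether sources of lower complexity suffice. For such sources it obtains high complexity only on infinitely many output prefixes.
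* **Linear dependency [Z09].** Given $\tau,\delta>0$, there are $\alpha>0$ and a tt-reduction that obtains rate $1-\delta$ from sources of rate $\tau$ and dependency $\alpha n$. The proof takes $\alpha<\tau\delta^2/48$.
* **Finite strings [Z09].** From two $n$-bit strings of complexity $\tau n$ and dependency $\alpha n$, with $\alpha<\tau$, one can compute about $2\tau n$ bits of complexity about $(2\tau-\alpha)n$. This concerns a single length, and the outputs for different $n$ need not extend one another.

### New results

**Theorem 1 (logarithmic deficiency).**

(a) A single tt-reduction, with no parameter, maps every independent pair of sequences of positive dimension to a sequence $z$ with $K(z_t)\ge t-O(\log t)$.

(b) For rational $\tau\in(0,1]$, a tt-reduction with use $\lceil t/(2\tau)\rceil$ achieves the same bound on all independent pairs of rate $\tau$.

(c) For every $c$ there are independent $x,y$ of dimension 1 such that every $z\le_T x\oplus y$ has $K(z_t)\le t-c\log t$ for infinitely many $t$.

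The use in (b) is asymptotically optimal, since $x_n$ and $y_n$ may together contain only $2\tau n+O(\log n)$ bits of information. Part (c) also follows from Hudelson's theorem. It is included to show that (a) and (b) are sharp.

**Theorem 2 (linear dependency).**

(a) For rational $r>0$ there is a tt-reduction $F$ with use $\lceil t/r\rceil$ such that
$$\dim F(x,y)\ \ge\ \frac{\min(r,\ \dim x+\dim y)-\alpha}{r}$$
whenever $\limsup I(n)/n\le\alpha<\min(\dim x,\dim y)$. In particular, if $\dim x,\dim y\ge\tau>\alpha$, then $r=2\tau$ gives dimension at least $1-\alpha/(2\tau)$.

(b) Let $\tau\in(0,1)$ and $0\le\alpha\le\tau(1-\tau)$ be rational. There are $x,y$ with
$$C(x_n),\,C(y_n)\ge\tau n-O(\log n),\qquad I(n)\le\alpha n+O(\log n),$$
such that every $z\le_T x\oplus y$ has $\dim z\le1-\alpha/(2\tau)$.

So for $\delta<1/2$, the dependency rate tolerated for output dimension $1-\delta$ rises from less than $\tau\delta^2/48$ to $2\tau\delta$. This is exactly optimal when $\delta<(1-\tau)/2$.

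**Theorem 3 (the complexity threshold).** Let $k:\mathbb N\to\mathbb N$ be computable and nondecreasing, with $k(n)\le n/2$. Call $(x,y)$ a *$k$-pair* if it is independent and $C(x_n),C(y_n)\ge k(n)$ for almost all $n$.

(a) If $k(n)/\log n\to\infty$, one tt-reduction maps every $k$-pair to a sequence of dimension 1.

(b) Otherwise, for every $\varepsilon>0$, some $k$-pair computes no sequence of dimension greater than $\varepsilon$.

By Theorem 1(c), independence up to logarithmic terms cannot guarantee a Martin-Löf random output. Independence up to a constant can, as we now make precise.

A *semimeasure* on a tree is a nonnegative function that is at most 1 at the root and, at each node, is at least the sum of its values at the children. Let $M$ and $M_2$ be the universal lower semicomputable semimeasures on the trees of strings and of pairs of equal-length strings. Define
$$d(n)=\log\frac{M_2(x_n,y_n)}{M(x_n)M(y_n)}.$$
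On objects of length $n$, both $-\log M$ and $-\log M_2$ agree with $C$ and $K$ up to $O(\log n)$ [SUV]. Hence $d(n)=I(n)+O(\log n)$. Universality gives $d(n)\ge-O(1)$.

**Theorem 4 (Martin-Löf randomness).** A single tt-reduction outputs a Martin-Löf random sequence whenever $\liminf d(n)<\infty$ and $M(x_n),M(y_n)=O(n^{-1-\varepsilon})$ for some $\varepsilon>0$.

For example, $d$ is bounded if $(x,y)$ is Martin-Löf random for a product of two computable measures. The reduction is not told the measures.

The reductions above use exhaustive search. A recent explicit extractor of Li [Li] gives an efficient variant. No other result here depends on [Li].

**Theorem 5 (polynomial time).** For every $\tau>0$ there are a constant $R$ and a reduction with use at most $Rt$, computing $z_t$ in time polynomial in $t$, such that $\dim x,\dim y\ge\tau$ implies
$$K(z_t)\ge t-\inf_{n\ge Rt}d(n)-O(1).$$

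### Method

The constructions in [Z07, Z09] cut the sources into blocks and extract from each block separately. Ours produces one bit at a time from the entire input prefixes. Each bit is balanced within the fibres of all earlier bits, simultaneously along every increasing chain of rectangles. This uniformity over chains gives a small *enumerable* set of exceptional outputs.

Random tables and the reduction to flat sources come from Chor and Goldreich [CG]. The passage from extractors to Kolmogorov complexity comes from [FHPVW, Z07]. Lemma 8 is a conservation inequality in the style of Levin [Le]. The negative results combine Miller's alternative between compressing an output and forcing partiality with a weighted form of Kumabe's bushy-tree forcing (see [GM, KM]).

## 2. The extraction inequality

The positive parts of Theorems 1–4 all follow from the next statement.

**Theorem 6.** Let $u:\mathbb N_{>0}\to\mathbb N_{>0}$ be computable and nondecreasing. There is a tt-reduction $F_u$ with use $u$, obtained uniformly from $u$, with the following property.

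Let $a,b:\mathbb N\to\mathbb N$ be computable, and suppose $M(x_n)=O(2^{-a(n)})$ and $M(y_n)=O(2^{-b(n)})$. Put
$$a_t=a(u(t)),\qquad b_t=b(u(t)),\qquad D_t=\inf_{n\ge u(t)}d(n),$$
$$\Delta_t=\max_{1\le i\le t}\bigl(i+5\lceil\log i\rceil-a_i-b_i\bigr)^+.$$
If
$$\min(a_t,b_t)-D_t-\log u(t)-7\log t\longrightarrow\infty, \tag{1}$$
then $z=F_u(x,y)$ satisfies
$$K(z_t)\ge t-D_t-\Delta_t-O(1).$$

### 2.1 Construction

Let $n,t\ge1$ and $\Omega=\{0,1\}^n$. Let $\chi:\Omega^2\to\{0,1\}^{t-1}$ be a colouring. Given signs $g:\Omega^2\to\{\pm1\}$ and a rectangle $R\subseteq\Omega^2$, let $N_w(R)$ be the number of cells of colour $w$ in $R$. Let $S_w(R)$ be the sum of their signs.

**Lemma 7.** One can compute signs $g$ with the following property. For all chains $A_0\subseteq A_1\subseteq\dots\subseteq A$ and $B_0\subseteq B_1\subseteq\dots\subseteq B$ of subsets of $\Omega$, the rectangles $R_s=A_s\times B_s$ satisfy
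$$\sum_w\sup_s\Bigl(|S_w(R_s)|-t^{-2}N_w(R_s)-t^3\Bigr)^+\le t^2(n+3)(|A|+|B|).$$

*Proof.* By refining chains, it suffices to treat those obtained from a list of $p=|A|+|B|\ge1$ distinct rows and columns, added one at a time. There are at most $2^{(n+1)p}$ lists of length $p$, and finitely many in all. So the property is decidable, and we need only prove existence.

Choose the signs independently and uniformly. Fix a list, put $\varepsilon=t^{-2}$, and let
$$Z_w=\max_s\bigl(|S_w(R_s)|-\varepsilon N_w(R_s)\bigr).$$
Order the cells of colour $w$ by their time of entry, and let $T_i$ be the sum of the first $i$ signs. Since $\cosh(2\varepsilon)\le e^{2\varepsilon^2}$, both processes $\exp(2\varepsilon(\pm T_i-\varepsilon i))$ are nonnegative supermartingales starting at 1. Ville's maximal inequality gives $\Pr[Z_w\ge r]\le2e^{-2\varepsilon r}$. Therefore
$$\mathbb E\,e^{\varepsilon(Z_w-t^3)^+}=1+\int_0^\infty\varepsilon e^{\varepsilon r}\Pr[Z_w>t^3+r]\,dr\le1+2e^{-2t}.$$

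The $2^{t-1}$ variables $Z_w$ depend on disjoint sets of signs, so
$$\mathbb E\exp\Bigl(\varepsilon\sum_w(Z_w-t^3)^+\Bigr)\le\exp(2^te^{-2t})<2.$$
By Markov's inequality, this list violates the bound with probability at most $2e^{-(n+3)p}$. The sum over all lists is at most $\sum_{p\ge1}2\cdot4^{-p}<1$. ∎

Define $F_u$ recursively. At step $t$, colour each pair of strings of length $u(t)$ by its first $t-1$ output bits, and compute $g$ from Lemma 7. The $t$-th output bit is 0 if $g(x_{u(t)},y_{u(t)})=1$, and 1 otherwise.

### 2.2 From weights to complexity

In this subsection, $F$ is any tt-reduction with computable nondecreasing use $u$, and $z=F(x,y)$. Write $F^t(\sigma,\rho)$ for the first $t$ output bits on a pair of length at least $u(t)$. Put $u(0)=0$. We assume the bounds on $M(x_n)$ and $M(y_n)$ from Theorem 6, but not (1).

Let $M_s$ be a computable nondecreasing sequence of rational semimeasures converging to $M$, with $M_0=0$. Choose $c\in\mathbb N$ with $M(x_n)\le2^{c-a(n)}$ for all $n$. Call $\sigma$ *alive at stage $r$* if $M_r(\sigma')\le2^{c-a(|\sigma'|)}$ for all $\sigma'\preceq\sigma$. Set
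$$\mu_s(\sigma)=2^{-c}\max\{M_r(\sigma):r\le s,\ \sigma\text{ is alive at stage }r\}.$$
This is a semimeasure: take stages attaining the maxima for $\sigma0$ and $\sigma1$, and note that $\sigma$ is alive at the later one.

The $\mu_s$ are computable and nondecreasing in $s$. Their limit $\mu$ satisfies
$$\mu(\sigma)\le2^{-a(|\sigma|)}\quad\text{for all }\sigma,\qquad \mu(x_n)=2^{-c}M(x_n)\quad\text{for all }n.$$
Define $\nu_s$ and $\nu$ in the same way from $y$ and $b$. For $|w|=t$, let
$$W_s(w)=\sum_{\substack{|\sigma|=|\rho|=u(t)\\F^t(\sigma,\rho)=w}}\mu_s(\sigma)\nu_s(\rho),\qquad W(w)=\lim_sW_s(w).$$
Each $W_s$ is a computable rational semimeasure.

**Lemma 8.** If $j\in\mathbb Z$ and $W(z_t)\le2^{-j}$, then $K(z_t,j)\ge j-D_t-O(1)$. The constant does not depend on $t$ or $j$.

*Proof.* Take any string $w$ and integer $j$. On pairs of length at least $u(|w|)$, define
$$Q_{w,j}(\sigma,\rho)=2^j\,\mathbf 1[F^{|w|}(\sigma,\rho)=w]\;\sup\{\mu_s(\sigma)\nu_s(\rho):W_s(w)\le2^{-j}\}.$$
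Extend $Q_{w,j}$ to shorter pairs by summing over their extensions of length $u(|w|)$.

The stages allowed in the supremum form a nonempty initial segment of $\mathbb N$. Hence $Q_{w,j}$ is a semimeasure, lower semicomputable uniformly in $(w,j)$. By universality,
$$\sum_{w,j}2^{-K(w,j)}Q_{w,j}=O(M_2).$$

If $W(z_t)\le2^{-j}$, every stage is allowed for $(z_t,j)$. So for all $n\ge u(t)$,
$$2^{j-K(z_t,j)}\mu(x_n)\nu(y_n)=O(M_2(x_n,y_n)).$$
That is, $d(n)\ge j-K(z_t,j)-O(1)$. Take the infimum over $n$. ∎

### 2.3 Proof of Theorem 6

Now let $F=F_u$. Write $v^-$ for $v$ with its last bit removed.

**Step 1: a weighted form of Lemma 7.** We claim that for every $t\ge1$,
$$\sum_{|v|=t}\sup_s\Bigl(2W_s(v)-(1+t^{-2})W_s(v^-)-t^32^{-a_t-b_t}\Bigr)^+\le16\,t^2u(t)\,2^{-\min(a_t,b_t)}. \tag{2}$$

For the strings $\sigma$ of length $u(t)$, place disjoint intervals $[p_\sigma,p_\sigma+2^{a_t}\mu(\sigma))$ inside $[0,2^{a_t})$. Each has length at most 1. Choose $\zeta$ uniformly in $[0,1)$, and let
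$$A_s=\{\sigma:[p_\sigma,p_\sigma+2^{a_t}\mu_s(\sigma))\text{ meets }\zeta+\mathbb Z\}.$$
These sets increase with $s$, their union has at most $2^{a_t}$ elements, and $\Pr[\sigma\in A_s]=2^{a_t}\mu_s(\sigma)$. Independently, construct $B_s$ from $\nu_s$ and $b_t$.

For $R_s=A_s\times B_s$ and $|w|=t-1$, we have
$$\mathbb E\,S_w(R_s)=2^{a_t+b_t}\bigl(W_s(w0)-W_s(w1)\bigr),$$
$$\mathbb E\,N_w(R_s)=2^{a_t+b_t}\bigl(W_s(w0)+W_s(w1)\bigr).$$
Since $W_s(w)\ge W_s(w0)+W_s(w1)$, either child $v$ of $w$ satisfies
$$2W_s(v)-(1+t^{-2})W_s(w)\le2^{-a_t-b_t}\,\mathbb E\bigl[|S_w(R_s)|-t^{-2}N_w(R_s)\bigr].$$
Moving the positive part and the supremum inside the expectation can only increase the result. By Lemma 7, the left side of (2) is therefore at most
$$2\cdot2^{-a_t-b_t}\,t^2(u(t)+3)(2^{a_t}+2^{b_t}),$$
which proves (2).

**Step 2: few strings become heavy before their parents.** Put $\Delta_0=0$ and
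$$\theta_t=2^{\Delta_t-t}\prod_{i=1}^t(1+3i^{-2}).$$
For $t\ge1$ the product lies between $4$ and $2^8$. Writing $\varepsilon=t^{-2}$, we get
$$\theta_{t-1}\le\frac{2\theta_t}{1+3\varepsilon},\qquad t^32^{-a_t-b_t}\le\frac{\varepsilon\theta_t}{4}.$$

For $\ell\in\mathbb N$, let $E_{\ell,t}$ consist of those $v\in\{0,1\}^t$ for which, at some stage $s$,
$$W_s(v)>2^\ell\theta_t\quad\text{and}\quad W_s(v^-)\le2^\ell\theta_{t-1}.$$
These sets are uniformly computably enumerable (c.e.). Each $v\in E_{\ell,t}$ contributes to (2) at least
$$2^\ell\theta_t\,\frac{4\varepsilon}{1+3\varepsilon}-\frac{\varepsilon\theta_t}4\ \ge\ \frac{\varepsilon\,2^\ell\theta_t}{2}.$$
Consequently
$$|E_{\ell,t}|\le\frac{32\,t^4u(t)\,2^{-\min(a_t,b_t)}}{2^\ell\theta_t}. \tag{3}$$

**Step 3: for some $\ell$, we have $W(z_t)\le2^\ell\theta_t$ for all $t$.** Suppose not. For each $\ell$, take the least $t$ with $W(z_t)>2^\ell\theta_t$. Since $W\le1$ and $\theta_t\ge2^{-t}$, we have $t>\ell$. By minimality, $z_t\in E_{\ell,t}$ and
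$$W(z_t)\le W(z_{t-1})\le2^{\ell+1}\theta_t\le2^{-j},\qquad\text{where } j=\lfloor-\log(2^{\ell+1}\theta_t)\rfloor.$$

Describe $(z_t,j)$ by giving $(\ell,t)$ and the position of $z_t$ in the enumeration of $E_{\ell,t}$. Since $\ell<t$, the first part costs at most $3\log t+O(1)$ bits. The position can be written with a length computed from (3). This gives
$$K(z_t,j)\le j+\log u(t)+7\log t-\min(a_t,b_t)+O(1),$$
with a constant independent of $\ell$ and $t$. By Lemma 8, the expression in (1) is bounded above along these arbitrarily large values of $t$. This contradicts (1).

**Step 4: conclusion.** Fix $\ell$ as in Step 3. Apply Lemma 8 with $j=t-\Delta_t-\ell-8$. This $j$ is computable from $z_t$, so $K(z_t)\ge t-\Delta_t-D_t-O(1)$. ∎

## 3. The positive results

We use throughout that $D_t\le I(u(t))+O(\log u(t))$.

**Proof of Theorem 1(a).** Take $u(t)=t^2$. Given $x$ and $y$, choose a positive rational $\delta<\min(\dim x,\dim y)$ and put $a(n)=b(n)=\lfloor\delta n\rfloor$. Then $D_t=O(\log t)$, condition (1) holds, and $\Delta_t$ is bounded. The reduction $F_u$ does not depend on $\delta$. ∎

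**Proof of Theorem 1(b).** Take $u(t)=\lceil t/(2\tau)\rceil$ and $a(n)=b(n)=(\lfloor\tau n\rfloor-c\lceil\log(n+1)\rceil)^+$, for a sufficiently large integer $c$. Then (1) holds, and both $D_t$ and $\Delta_t$ are $O(\log t)$. ∎

**Proof of Theorem 2(a).** Take $u(t)=\lceil t/r\rceil$. Choose rationals $\tau_1\in(\alpha,\dim x)$ and $\tau_2\in(\alpha,\dim y)$, and put $a(n)=\lfloor\tau_1n\rfloor$ and $b(n)=\lfloor\tau_2n\rfloor$. Then $D_t\le\alpha t/r+o(t)$, so (1) holds. Also
$$\Delta_t\le\Bigl(1-\frac{\tau_1+\tau_2}{r}\Bigr)^+t+O(\log t).$$
Thus $\dim z\ge(\min(r,\tau_1+\tau_2)-\alpha)/r$. Let $\tau_1\to\dim x$ and $\tau_2\to\dim y$. ∎

**Proof of Theorem 3(a).** Let $u(t)$ be the least $n\ge1$ with $k(n)\ge t$. Since $k(u(t)-1)<t$ and $k(n)/\log n\to\infty$, we have $\log u(t)=o(t)$. Hence $D_t=o(t)$.

We may take $a(n)=b(n)=\lfloor3k(n)/4\rfloor$. Then $a_t=b_t\ge3t/4-1$, so (1) holds and $\Delta_t$ is bounded. Therefore $K(z_t)\ge t-o(t)$. ∎

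**Proof of Theorem 4.** Take $u(t)=2^t$. We may assume that $\varepsilon$ is rational. Put $a(n)=b(n)=\lfloor(1+\varepsilon)\lfloor\log n\rfloor\rfloor$ for $n\ge1$, and $a(0)=b(0)=0$.

Here $D_t\le\liminf d(n)<\infty$. The expression in (1) is at least $\varepsilon t-7\log t-O(1)$, and $\Delta_t$ is bounded. So $K(z_t)\ge t-O(1)$, and $z$ is Martin-Löf random by the Levin–Schnorr theorem. ∎

**Proof of Theorem 5.** We use this consequence of [Li, Theorem 1.1]:

> For every $\delta\in(0,1]$ there are $\gamma>0$ and, for large $n$, polynomial-time functions $E_n$ on pairs of $n$-bit strings, with at least $\gamma n$ output bits. On independent random inputs of min-entropy at least $\lceil\delta n\rceil$, the output is within statistical distance $2^{-\gamma n}$ of uniform.

Take a positive rational $\delta<\tau/2$, and decrease $\gamma$ so that $\gamma\le\delta/2$. Let $p,q$ be measures on $\{0,1\}^n$ with total masses $|p|,|q|\le1$ and all atoms at most $2^{-2\delta n}$. For large $n$ and $|v|\le\gamma n$,
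$$(p\times q)\{E_n\text{ begins with }v\}\le|p||q|\,2^{-|v|}+2^{-\gamma n}. \tag{4}$$
This is trivial if either mass is at most $2^{-\gamma n}$. Otherwise it follows by normalizing $p$ and $q$.

Fix an integer $B\ge5/\gamma$ and put $n_i=B^i$. Starting from a sufficiently large $i$, let the $i$-th output block be the first $n_{i-1}$ bits of $E_{n_i}(x_{n_i},y_{n_i})$. The use on this block is $n_i$. The reduction has linear use and runs in polynomial time.

Apply §2.2 with $a(n)=b(n)=\lceil2\delta n\rceil$. Let $w$ have the total length of the blocks before block $i$, and let $1\le|v|\le n_{i-1}$. Apply (4) to the restrictions of $\mu$ and $\nu$ above each pair of prefixes of length $n_{i-1}$ that produces $w$. Summing gives
$$W(wv)\le2^{-|v|}W(w)+4^{n_{i-1}}2^{-\gamma n_i}.$$
Since $|wv|\le2n_{i-1}$, it follows that
$$2^{|wv|}W(wv)\le2^{|w|}W(w)+2^{-n_{i-1}}.$$
The errors are summable, so $W(w)=O(2^{-|w|})$ for all $w$. Lemma 8 finishes the proof. ∎

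## 4. A barrier for all Turing reductions

Our applications need more than the statements of Miller and Hudelson provide. We must control the complexities of $X$, $Y$ and the pair separately. We must also compress outputs at prescribed lengths.

**Theorem 9.** Let $(m_i,q_i)$ be a computable sequence of integer pairs with $0\le q_i\le m_i$ and $m_i\to\infty$. Put
$$e_i(L)=\min\bigl((L-q_i)^+,\ m_i-q_i\bigr),\qquad e(L)=\max_i e_i(L).$$
There are sequences $X,Y$ with
$$C(X_n),\,C(Y_n)\ge n-e(n)-O(\log n),\qquad C(X_nY_n)\ge2n-e(2n)-O(\log n),$$
such that every $z\le_T X\oplus Y$ has $K(z_{m_i})\le q_i+4\log m_i$ for infinitely many $i$.

### 4.1 Blocks and costs

It suffices to prove the theorem for a computable subsequence of $(m_i,q_i)$. Start with $N_0=0$ and $\kappa_0=B_0=1$. Recursively choose the subsequence so that $m_i\ge\max(4^{N_i},B_i)$, and put
$$\kappa_{i+1}=(2^{m_i}+1)\kappa_i,\qquad N_{i+1}=N_i+\kappa_{i+1},\qquad B_{i+1}=16B_i2^{m_i}N_{i+1}^3.$$
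Then $\kappa_i\le N_i+1$ and $B_i\le16(N_i+1)^5$.

A *node of depth $i$* is a pair of strings of length $N_i$. Its children are indexed by the set $\Sigma_i$ of pairs of strings of length $N_{i+1}-N_i$. Let $\lambda$ be the uniform probability measure on $\Sigma_i$.

For $N_i<n\le N_{i+1}$, a *piece at level $n$* is a subset of $\Sigma_i$ obtained by fixing the first $n-N_i$ bits of one coordinate or of both. Its *length* $L$ is $n$ in the first case and $2n$ in the second. A piece $P$ of length $L$ has $\lambda(P)\ge2^{-L}$. Its *cost* is $2^{e_i(L)}\lambda(P)$.

For $D\subseteq\Sigma_i$, let $\operatorname{cost}_i(D)$ be the least total cost of a cover of $D$ by pieces. This function is computable, monotone and subadditive, and it is at least $\lambda(D)$.

**Lemma 10.** Write $m=m_i$ and $q=q_i$. For every $\varphi:\Sigma_i\to\{0,1\}^m$ there is $T\subseteq\{0,1\}^m$ with
$$|T|\le128(m+2)2^q\qquad\text{and}\qquad\operatorname{cost}_i(\varphi^{-1}(T))>\tfrac12.$$

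*Proof.* Put $H=(m+2)2^q$ and $p=32H2^{-m}$. If $p\ge1$, take $T=\{0,1\}^m$. So assume $p<1$.

Call a piece *coarse* if its length is less than $m$, and *fine* otherwise. There are fewer than $3\cdot2^m$ coarse pieces, and each costs at least $2^{(L-q)^+-L}\ge2^{-q}$. So the number of families of coarse pieces with total cost at most $1/2$ is at most $(3\cdot2^m)^{2^q}\le\exp(H)$. Each such family leaves uncovered a set $G$ with $\lambda(G)\ge1/2$.

Split the fibres of $\varphi$ into at most $2^{m+1}$ parts in total, each of measure at most $2^{-m}$. This is possible because $2^m$ divides $|\Sigma_i|$. Select the parts independently with probability $p$, and let $D$ be the union of the selected parts.

For each $G$ above, $2^m\lambda(D\cap G)$ is a sum of independent $[0,1]$-valued variables, and its mean is at least $16H$. By the Chernoff bound, it is below $8H$ with probability at most $\exp(-2H)$. Hence, with probability greater than $1/2$,
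$$\lambda(D\cap G)\ge8H2^{-m}\quad\text{for every such }G. \tag{5}$$
By Markov's inequality, at most $128H$ parts are selected with probability at least $1/2$. Fix a selection with both properties and put $T=\varphi(D)$.

Suppose $D$ had a cover of cost at most $1/2$. Let $G$ be the set left uncovered by its coarse pieces. Its fine pieces have total measure at most $2^{q-m}/2$, so by (5) they cannot cover $D\cap G$. Thus $\operatorname{cost}_i(\varphi^{-1}(T))\ge\operatorname{cost}_i(D)>1/2$. ∎

### 4.2 Closed sets of nodes

Put $\|D\|_i=2\kappa_i\operatorname{cost}_i(D)$. For a positive integer $\kappa$, call a set $U$ of nodes *$\kappa$-closed* if, for every $i$, every node $\xi\notin U$ of depth $i$ satisfies
$$\|\{c\in\Sigma_i:\xi c\in U\}\|_i\le\kappa.$$
Let $\operatorname{cl}_\kappa(V)$ be the least $\kappa$-closed superset of $V$. It is obtained by repeatedly adding nodes that violate this inequality. Since the tree is finitely branching, each of its nodes is added after finitely many rounds. We need three facts.

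1. If $V$ is c.e., so is $\operatorname{cl}_\kappa(V)$, uniformly.
2. The union of a $\kappa$-closed set and a $\kappa'$-closed set is $(\kappa+\kappa')$-closed.
3. If $U$ is $\kappa$-closed and $\xi\in\operatorname{cl}_\kappa(V)\setminus U$, then some $\eta\succeq\xi$ lies in $V\setminus U$.

Fact 1 holds because $\|\cdot\|_i$ is computable and monotone. Fact 2 is subadditivity. Fact 3 follows by induction on the round in which $\xi$ is added. If $\xi\notin V$, the set of its previously added children has norm greater than $\kappa$, so one of them is outside $U$.

Next we define the nodes that must be avoided. For $N_i<n\le N_{i+1}$, call a string $\sigma$, or a pair $(\sigma,\rho)$, of length $n$ *bad* if, respectively,
$$M(\sigma)>16B_in^32^{e_i(n)-n}\qquad\text{or}\qquad M_2(\sigma,\rho)>16B_in^32^{e_i(2n)-2n}.$$
Let $U_0$ be the set of nodes that have a bad prefix in either coordinate or a bad pair of prefixes. It is c.e., is closed under extension, and omits the root. Since $B_i\le16n^5$, every path avoiding $U_0$ satisfies the complexity lower bounds of Theorem 9.

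**The set $U_0$ is 1-closed.** Let $(\sigma,\rho)\notin U_0$ have depth $i$. By the definition of $B_i$,
$$M(\sigma),\,M(\rho)\le B_i2^{-N_i},\qquad M_2(\sigma,\rho)\le B_i4^{-N_i}.$$
So for $N_i<n\le N_{i+1}$, the string $\sigma$ has at most $2^{n-N_i-e_i(n)}/(16n^3)$ bad extensions of length $n$. The corresponding pieces have total cost at most $1/(16n^3)$. The same cost bound holds for $\rho$ and for the pair. The children in $U_0$ therefore have cost at most
$$\frac3{16}\sum_{n>N_i}n^{-3}\le\frac1{2(N_i+1)}\le\frac1{2\kappa_i},$$
as required.

### 4.3 Proof of Theorem 9

A *condition* is a pair $(\xi,U)$, where $\xi$ is a node of some depth $i$, the set $U$ is c.e. and $\kappa_i$-closed, and $\xi\notin U$. A condition $(\xi',U')$ *extends* it if $\xi'\succeq\xi$ and $U'\supseteq U$. Since $\|\Sigma_i\|_i\ge2\kappa_i$, we can always lengthen $\xi$ while keeping $U$ fixed.

Start with the root and $U_0$. Treat in turn every pair $(\Phi,i_0)$, where $\Phi$ is a Turing functional and $i_0\in\mathbb N$.

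Given the current condition $(\xi,U)$, first lengthen $\xi$ to a depth $i\ge i_0$ that is sufficiently large in terms of the indices of $U$ and $\Phi$. For $v\in\{0,1\}^{m_i}$, let $V_v$ be the set of nodes $(\sigma,\rho)$ such that $\Phi^{\sigma\oplus\rho}$ outputs $v$ as its first $m_i$ bits. These sets are uniformly c.e. and closed under extension. Put
$$U'=U\cup\bigcup_v\operatorname{cl}_{\kappa_i}(V_v).$$
By Facts 1 and 2, $U'$ is c.e. and $\kappa_{i+1}$-closed.

*Case 1: some child $\xi c$ is outside $U'$.* Pass to the condition $(\xi c,U')$. The nodes of all later conditions avoid every $V_v$. So $\Phi$ does not compute an infinite binary sequence from the final path.

*Case 2: every child of $\xi$ is in $U'$.* For each $c\in\Sigma_i$, wait until $\xi c$ is enumerated into $U$ or into some $\operatorname{cl}_{\kappa_i}(V_v)$. Put $\varphi(c)=0^{m_i}$ or $\varphi(c)=v$, according to which happens first. The table of $\varphi$ is computable from $\xi$ and the two indices. By exhaustive search, so is a set $T$ as in Lemma 10.

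The node $\xi$ has $2N_i\le\log m_i$ bits. Hence every $v\in T$ satisfies
$$K(v)\le\log|T|+2\log m_i+O(1)\le q_i+4\log m_i.$$
The last inequality holds because $i$ was chosen large: the $O(1)$ term depends on the indices, but not on $i$.

Since $\|\varphi^{-1}(T)\|_i>\kappa_i$, there is $c$ with $v=\varphi(c)\in T$ and $\xi c\notin U$. Then $\xi c\in\operatorname{cl}_{\kappa_i}(V_v)$. By Fact 3, some $\eta\succeq\xi c$ lies in $V_v\setminus U$. Pass to $(\eta,U)$. This forces the output of $\Phi$ to begin with $v$.

Let $(X,Y)$ be the limit of the nodes. It avoids $U_0$. If $\Phi^{X\oplus Y}$ is an infinite binary sequence, then Case 2 occurred for $(\Phi,i_0)$ for every $i_0$. This proves the theorem. ∎

## 5. The negative results

**Proof of Theorem 1(c).** We may assume $c\in\mathbb N$. Apply Theorem 9 with $m_i=2^i$ and $q_i=2^i-(c+4)i$, starting with $i$ so large that $q_i\ge m_i/2$. If $e_i(L)>0$, then $L>m_i/2$. Hence $e(L)=O(\log L)$, so $X$ and $Y$ are independent and have dimension 1. Every $z\le_T X\oplus Y$ has $K(z_{m_i})\le m_i-c\log m_i$ infinitely often. ∎

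In the next two proofs, $x$ and $y$ are obtained from $X$ and $Y$ by inserting zeros at the same computable set of positions. Thus $x\oplus y\equiv_T X\oplus Y$. Suppose $x_n$ contains exactly $j$ bits of $X$. Then $x_n$ computes $X_j$, and $C(x_n)\le j+O(\log n)$. The same holds for $y$. Theorem 9 therefore gives
$$C(x_n),\,C(y_n)\ge j-e(j)-O(\log j),\qquad I(n)\le e(2j)+O(\log n). \tag{6}$$

**Proof of Theorem 2(b).** Put $\beta=\alpha/\tau\le1-\tau$. Let $J_1=4$ and $J_{i+1}=2^{J_i}$. Apply Theorem 9 with
$$m_i=2J_i,\qquad q_i=\lceil(2-\beta)J_i\rceil.$$
Every $z\le_T X\oplus Y$ then has $\dim z\le1-\beta/2=1-\alpha/(2\tau)$. Also
$$e_i(L)\le\min\bigl((L-(2-\beta)J_i)^+,\ \beta J_i\bigr). \tag{7}$$

Let $f(j)$ count the integers at most $j$ that lie in $\bigcup_i(J_i,2J_i]$. Place the $j$-th bits of $X$ and $Y$ at position
$$p(j)=\lfloor(j-f(j))/\tau\rfloor+f(j),$$
and fill the other positions with zeros. The function $p$ is strictly increasing and has bounded increments. For $p(j)\le n<p(j+1)$, we have
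$$\tau n=j-(1-\tau)f(j)+O(1).$$

*Complexity.* By (7), $e_i(j)=0$ for $j\le J_i$. For $J_i<j\le2J_i$ we have $e_i(j)\le\beta(j-J_i)$, and for $j>2J_i$ we have $e_i(j)\le\beta J_i$. In every case,
$$e_i(j)\le\beta f(j)\le(1-\tau)f(j).$$
So (6) gives $C(x_n),C(y_n)\ge\tau n-O(\log n)$.

*Dependency.* Suppose $e_i(2j)>0$, so that $J_i<2j$. Put $j'=\min(j,J_i)$. By (7), $e_i(2j)\le\beta j'$. Moreover $f(j')\le f(J_i)\le2\log J_i=O(\log n)$. Hence
$$\alpha n\ge\alpha p(j')\ge\beta(j'-f(j'))-1\ge e_i(2j)-O(\log n).$$
So (6) gives $I(n)\le\alpha n+O(\log n)$. ∎

**Proof of Theorem 3(b).** Choose an integer $c\ge1$ with $k(n)\le c\log n$ for infinitely many $n$. Among these, choose a computable increasing sequence $n_i$ so sparse that the numbers $J_i=\lceil2c\log n_i\rceil$ increase and $n_i=o(J_{i+1})$.

Fix an integer $R\ge\max(2,2/\varepsilon)$. Apply Theorem 9 with $m_i=RJ_i$ and $q_i=2J_i$. Every $z\le_T X\oplus Y$ has dimension at most $2/R\le\varepsilon$.

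For each $i$, insert $\lfloor n_i/4\rfloor$ zeros after the $J_i$-th bit of $X$ and of $Y$. Let $n$ be large, and let $x_n$ contain exactly $j$ bits of $X$.

*Independence.* If $e_l(2j)>0$, then $j>J_l$, so $n>\lfloor n_l/4\rfloor$. Hence $e_l(2j)\le RJ_l=O(\log n)$. By (6), $x$ and $y$ are independent.

*Complexity.* Choose $i$ with $J_i\le j<J_{i+1}$. For $l>i$ we have $e_l(j)=0$. For $l<i$ we have $e_l(j)\le RJ_{i-1}=o(j)$. The definition of $e_i$ gives
$$j-e_i(j)\ge\max(J_i,\ 2j/R).$$
By (6), both $C(x_n)$ and $C(y_n)$ are therefore at least $(1-o(1))(j-e_i(j))$.

* If $n\le n_i$, this is at least $J_i/2\ge k(n_i)\ge k(n)$.
* If $n>n_i$, then $j\ge n-\sum_{l\le i}n_l/4\ge(3/4-o(1))n$ and $e_i(j)=O(\log n)$. So it is at least $n/2\ge k(n)$.

Thus $(x,y)$ is a $k$-pair. ∎

## 6. What remains open

Theorem 2 does not determine the best guaranteed dimension when $\tau(1-\tau)<\alpha<\tau$. In that range it lies between $1-\alpha/(2\tau)$ and $(1+\tau)/2$. Some restriction on $\alpha$ in Theorem 2(b) is necessary: when $\alpha>2\tau(1-\tau)$, the source $x$ itself has dimension greater than $1-\alpha/(2\tau)$. I also do not know whether the bound in Theorem 2(a) can be attained in polynomial time.
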